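\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{Cutting one more corner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi(\R^n,\triangle^k)$ be the least number of colors that suffice to color $\R^n$ without a monochromatic regular unit $k$-simplex. Kupavskii, Sagdeev and Zakharov proved that $\chi(\R^n,\triangle^k)\ge\big(\psi_2^{1/(k+1)}+o(1)\big)^n$, where $\psi_2=1.239...$ Their proof passes Raigorodskii's bound for independent sets in a distance graph through a concatenation lemma for trees.

We give a self-contained proof of about a page that uses neither result. A large color class carries a nonzero solution of one homogeneous linear system over $\Fp$, and every point where this solution does not vanish has $k+1$ neighbors forming the required simplex. The same argument recovers their bounds for right and acute triangles and for weak sunflowers.
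\end{abstract}

\section{Introduction}

\subsection{Euclidean Ramsey theory}

For a finite set $\M$ in a Euclidean space, let $\chi(\R^n,\M)$ denote the least number of colors in a coloring of $\R^n$ in which no color class contains an isometric copy of $\M$. The systematic study of these numbers goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}. We are concerned with the vertex set $\triangle^k$ of a regular $k$-dimensional simplex with unit edges. Throughout, $k$ is fixed and $n\to\infty$.

For $k=1$ we get the usual chromatic number of $\R^n$. Frankl and Wilson~\cite{FW} proved that it grows exponentially, and Raigorodskii~\cite{Rai} raised the base in their bound to
\[
\psi_2=\max_{0\le x\le 1}\frac{1+x+x^3}{1+x^2+x^4}=1.239...
\]
Frankl and R\"odl~\cite{FR87,FR90} established exponential growth for every $k$, with bases very close to $1$. For triangles, Naslund~\cite{Nas20} reached the base $1.0144...$ by the slice rank method. Kupavskii, Sagdeev and Zakharov then obtained the following much stronger estimate~\cite[Theorem~3]{KSZ}.

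\begin{Theorem}\label{th:simplex}
For every $k\in\N$,
\[
\chi(\R^n,\triangle^k)\ge\big(\psi_2^{1/(k+1)}+o(1)\big)^n.
\]
In particular, the base is $1.0742...$ for the equilateral triangle and $1.0551...$ for the regular tetrahedron.
\end{Theorem}

Their proof has two stages. The first, quoted from~\cite{Rai}, shows that a certain distance graph has only small independent sets. The second deduces that a dense subset of a Cartesian power of this graph contains a star with mutually orthogonal edges. It rests on an inductive lemma about homomorphic copies of trees. The leaves of the star form the simplex.

In this paper, we replace both stages by one comparison of the number of equations with the number of unknowns. The whole proof of Theorem~\ref{th:simplex}, including the derivation of the constant $\psi_2$, consists of Lemma~\ref{lem:main} and the first part of Section~\ref{sec:euclid}. The only nonelementary fact it uses is the prime number theorem.

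Several ingredients are borrowed. The Cartesian power and the orthogonal star come from~\cite{KSZ}, and the vectors from~\cite{Rai}. The polynomial is the standard one in the Frankl--Wilson method~\cite{FW,ABS}, and the evaluation of the constant by generating functions follows Naslund~\cite{Nas23}. Functions orthogonal to all polynomials of low degree are known as null designs, see Frankl and Pach~\cite{FP}. Finding a special vector supported on a large set and then inspecting one of its entries is also the idea of Huang's proof of the sensitivity conjecture~\cite{Huang}. Our contribution is the observation that imposing the null design equations on all axis-parallel lines at once produces the star directly.

With no further work, we also get~\cite[Theorem~4]{KSZ}.

\begin{Theorem}\label{th:triangles}
If $\mathcal R$ is a right triangle and $\mathcal A$ is an acute one, then
\[
\chi(\R^n,\mathcal R)\ge\big(\psi_2^{1/2}+o(1)\big)^n
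\quad\text{and}\quad
\chi(\R^n,\mathcal A)\ge\big(\psi_2^{1/3}+o(1)\big)^n.
\]
\end{Theorem}

We do not improve the constants, and larger ones are now known. Akhiiarov, Koshelev, Kupavskii and Raigorodskii~\cite{AKKR} sharpened the first stage using formal power series. Davies~\cite{Davies} showed that $\R^n$ contains finite unit distance graphs of independence ratio at most $(2+o(1))^{-n}$, which allows one to replace $\psi_2$ by $2$. In both cases the passage to simplices still goes through the second stage of~\cite{KSZ}.

\subsection{Weak sunflowers}

A \emph{weak $k$-sunflower} consists of $k$ distinct sets whose pairwise intersections have equal sizes. Frankl and R\"odl~\cite{FR87} proved that a family of subsets of $[n]$ without one is exponentially smaller than $2^n$. The following explicit bound is~\cite[Theorem~5]{KSZ}; for $k=3$, a better one is due to Naslund~\cite{NasDelta}. It follows from our lemma applied to binary vectors.

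\begin{Theorem}\label{th:sunflower}
Let $k\ge3$ and $\psi=\frac{1+\sqrt2}{2}$. Every family $\F\subset2^{[n]}$ without weak $k$-sunflowers satisfies $|\F|\le\big(2\psi^{-1/k}+o(1)\big)^n$.
\end{Theorem}

\section{Tools}

\subsection{Stars from a linear system}

Let $V\subset\Z^\ell$ be finite and nonempty. We write a point of $V^m\subset\R^{m\ell}$ as $y=(y_1,\dots,y_m)$ and call $y_i\in V$ its $i$-th \emph{block}. A \emph{line in direction $i$} is a subset of $V^m$ obtained by fixing all blocks except the $i$-th. There are $|V|^{m-1}$ lines in each direction.

\begin{Lemma}\label{lem:main}
Let $p$ be a prime. Suppose that all vectors of $V$ have the same length and that $\|u-v\|^2<4p$ for all $u,v\in V$. Let $D$ be the dimension of the space of functions $V\to\Fp$ given by polynomials of degree less than $p$. Then every $W\subset V^m$ with $|W|>mD|V|^{m-1}$ contains points $z,z^1,\dots,z^m$ such that, for each $i$, the point $z^i$ differs from $z$ only in the $i$-th block and $\|z^i-z\|^2=2p$.
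\end{Lemma}

\begin{proof}
We look for a function $f\colon W\to\Fp$ such that
\begin{equation}\label{eq:system}
\sum_{y\in W\cap L}f(y)\,g(y_i)=0
\end{equation}
for every $i$, every line $L$ in direction $i$, and every polynomial $g$ of degree less than $p$. It is enough to let $g$ run over a basis, so this is a system of $mD|V|^{m-1}$ homogeneous linear equations in $|W|$ unknowns. Hence there is a solution $f$ with $f(z)\ne0$ for some $z\in W$.

Fix $i$. On $V$, the affine function $d(v)=\|z_i\|^2-\langle z_i,v\rangle$ equals $\frac12\|v-z_i\|^2$, so its values are integers in $[0,2p)$. By Fermat's little theorem, $g=1-d^{\,p-1}$ equals $1$ in $\Fp$ where $d\in\{0,p\}$, and vanishes elsewhere on $V$. For this $g$ and the line $L$ through $z$ in direction $i$, equation~\eqref{eq:system} reads
\begin{equation}\label{eq:neighbor}
f(z)+\sum_{\substack{y\in W\cap L\\ \|y-z\|^2=2p}}f(y)=0.
\end{equation}
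Since $f(z)\neq0$, the sum is not empty. Take any of its points as $z^i$.
\end{proof}

\subsection{Comparison with tree-like concatenation}

The remarks in this subsection are not needed for the proofs. For $m=1$, Lemma~\ref{lem:main} is the classical polynomial bound on independent sets, that is, the first stage of~\cite{KSZ}. The proof for general $m$ has no additional step, so the second stage disappears. One can also shorten the argument of~\cite{KSZ} by specializing it to stars, where it becomes a union bound over the directions. That version still needs a separate proof of the bound on independent sets.

Other trees require no induction either. By~\eqref{eq:neighbor}, every point of the support of $f$ has a neighbor \emph{in the support} in every direction. Walking along these edges gives, for example, the orthogonal paths of~\cite{KSZ}. On the other hand, the concatenation lemma applies to arbitrary graphs, such as those of~\cite{Davies}, while our argument needs the algebraic structure of $V$.

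\section{Applications}

\subsection{Euclidean Ramsey theory}\label{sec:euclid}

\begin{proof}[Proof of Theorem~\ref{th:simplex}]
Put $m=k+1$ and $\ell=\lfloor n/m\rfloor$. Let $x\in(0,1)$ attain the maximum defining $\psi_2$ (at both endpoints the ratio is $1$). Let $V_{b,c}$ be the set of vectors in $\{-1,0,1\}^\ell$ with exactly $b$ entries $1$ and $c$ entries $-1$. Since $\sum_{b,c}|V_{b,c}|\,x^{b+3c}=(1+x+x^3)^\ell$, one of these sets $V=V_{b,c}$ satisfies
\begin{equation}\label{eq:V}
|V|\,x^{s}\ge\frac{(1+x+x^3)^\ell}{(\ell+1)^2},\qquad\text{where } s=b+3c.
\end{equation}
Let $p$ be the least prime greater than $s/2$. By the prime number theorem, the least prime greater than $t$ is $t+o(t)$ as $t\to\infty$. As $s\le3\ell$, this gives $2p-s=o(n)$.

Two vectors $u,v\in V$ have $2c$ negative entries between them, so $\langle u,v\rangle\ge-2c$. Therefore
\[
\|u-v\|^2=2(b+c)-2\langle u,v\rangle\le2s<4p,
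\]
and Lemma~\ref{lem:main} applies to $V$. Since $t^3=t$ on $\{-1,0,1\}$, the dimension $D$ is at most the number of monomials of degree less than $p$ with all exponents in $\{0,1,2\}$. Each of them contributes at least $x^{2p}$ to the expansion of $(1+x^2+x^4)^\ell$, so $D\,x^{2p}\le(1+x^2+x^4)^\ell$. Together with~\eqref{eq:V}, this yields
\begin{equation}\label{eq:ratio}
\frac{|V|}{mD}\ge\frac{\psi_2^{\ell}\,x^{2p-s}}{m(\ell+1)^2}=\big(\psi_2^{1/m}+o(1)\big)^n.
\end{equation}

Now color $\R^n\supset V^m$ with fewer than $|V|/(mD)$ colors. Some color class contains more than $mD|V|^{m-1}$ points of $V^m$, and hence contains points $z,z^1,\dots,z^m$ as in Lemma~\ref{lem:main}. The vectors $z^i-z$ lie in different blocks, so they are pairwise orthogonal. Thus $z^1,\dots,z^m$ form a monochromatic regular $k$-simplex with edge length $2\sqrt p$. Rescaling the simplex does not change the chromatic number, so $\chi(\R^n,\triangle^k)\ge|V|/(mD)$, and~\eqref{eq:ratio} finishes the proof.
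\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:triangles}]
Given $\lambda_1,\dots,\lambda_m>0$, place $V^m$ in $\R^n$ with its $i$-th block stretched by the factor $\lambda_i/\sqrt{2p}$. With fewer than $|V|/(mD)$ colors, the preceding argument gives a monochromatic star with pairwise orthogonal edges of lengths $\lambda_1,\dots,\lambda_m$. For $\mathcal R$, take $m=2$ and let $\lambda_1,\lambda_2$ be the legs. For $\mathcal A$, take $m=3$ and choose the $\lambda_i$ so that the three sums $\lambda_i^2+\lambda_j^2$, $i<j$, are the squared side lengths. This is possible because $\mathcal A$ is acute, and the leaves then form a copy of $\mathcal A$. In both cases the bound follows from~\eqref{eq:ratio}.
\end{proof}

\subsection{Weak sunflowers}

\begin{proof}[Proof of Theorem~\ref{th:sunflower}]
Put $\ell=\lfloor n/k\rfloor$ and $x=\sqrt2-1$, so that $(1+x)/(1+x^2)=\psi$. For some $b$, the set $V$ of vectors in $\{0,1\}^\ell$ with $b$ ones satisfies $|V|\,x^b\ge(1+x)^\ell/(\ell+1)$. Let $p$ be the least prime greater than $b/2$. Then $2p-b=o(n)$, and $\|u-v\|^2\le2b<4p$ on $V$. Counting multilinear monomials gives $D\,x^{2p}\le(1+x^2)^\ell$. Hence $|V|/(kD)\ge\big(\psi^{1/k}+o(1)\big)^n$.

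Identify sets with vectors in $\{0,1\}^n$, and regard $V^k$ as a subset of this cube by appending zeros. Choose $\F'\subset\F$ consisting of sets of one size, with $|\F'|\ge|\F|/(n+1)$. Write $\oplus$ for addition modulo $2$. By averaging over $a\in\{0,1\}^n$, one of the sets $W=\{y\in V^k: y\oplus a\in\F'\}$ has at least $|V|^k|\F'|/2^n$ elements.

If $|W|>kD|V|^{k-1}$, then Lemma~\ref{lem:main} gives $z^1,\dots,z^k\in W$ at pairwise Hamming distance $4p$. The sets $z^i\oplus a\in\F'$ have equal sizes and equal nonzero sizes of pairwise symmetric differences, so they form a weak $k$-sunflower. This is impossible, and therefore
\[
|\F|\le(n+1)\,2^n\,\frac{kD}{|V|}\le\big(2\psi^{-1/k}+o(1)\big)^n.\qedhere
\]
\end{proof}

\section{Open problems}

{\bf 1.} The proof of Theorem~\ref{th:simplex} uses $k+1$ blocks and discards the center of the star. For $k=1$, keeping the center shows that one block is enough. Is there a similar linear system that finds $\triangle^k$ using only $k$ blocks of the same size?

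{\bf 2.} Any argument that gives each vertex its own block of coordinates divides the exponent by about $k$. We do not know whether this loss is necessary. As asked in~\cite{KSZ}, does the true base of $\chi(\R^n,\triangle^k)$ tend to $1$ as $k$ grows?

\end{document}
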